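\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Number systems without zero: all bases, dilated digit sets, and large zero digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van de Woestijne showed that for $|b|\ge4$, and for $b=-2$, infinitely many digit sets without $0$ represent every integer on the base $b$. We prove this for the open cases $b=\pm3$, so that $b=2$ is the only exception. We extend his characterisation of the valid digit sets for $b=-2$ to all sufficiently large dilates of any digit set on any base. For $b\ne2,3$, this gives $\gg H(\log H)^{(|b|-2)/2}$ valid sets of nonzero digits bounded by $H$. Finally, we answer his question on zero digits for all sufficiently large $|b|$: in the classical digit sets, infinitely many multiples of $b$ can take the place of $0$.
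\end{abstract}

\section{Introduction and results}

A positional number system writes integers in the form
\begin{equation}\label{EqExp}
 a=\sum_{i=0}^{\ell-1}d_ib^i,\qquad \ell\ge1,
\end{equation}
with a fixed base $b$ and with digits $d_i$ from a fixed finite set. Familiar systems that reach all of $\Z$ are the balanced ternary system and the systems with a negative base and digits $0,1,\ldots,|b|-1$. This paper is about the supply of such systems when $0$ is not allowed as a digit. We use the terminology of van de Woestijne \cite{W}.

\begin{defn}
A \emph{base} is an integer $b$ with $|b|\ge2$. A \emph{digit set} for $b$ is a complete residue system $\cD$ modulo $b$, and its element divisible by $b$ is the \emph{zero digit}. The digit set is \emph{valid} if every $a\in\Z$, including $0$, has an expansion \eqref{EqExp} with all $d_i\in\cD$.
\end{defn}

Matula \cite{Mat}, and for negative bases also Kov\'acs and Peth\H o \cite{KP}, found infinitely many valid digit sets containing $0$ when $|b|\ge3$. Van de Woestijne obtained infinitely many without $0$ when $|b|\ge4$ \cite[Theorems 3.7 and 3.14]{W}. He starts from a set of small digits and replaces one digit $d$, never the zero digit, by $d-ub^k$ with $|u|<|b|$. This produces $O_b(\log H)$ digit sets inside $[-H,H]$. He also determined all valid digit sets for $b=-2$, and showed that there are none for $b=2$.

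Two questions were left open in \cite{W}. The first is whether the bases $\pm3$ have infinitely many valid digit sets without $0$. The second is whether the zero digit can be varied in infinitely many ways; specifically, whether for negative $b$ the set $\{cb,1,2,\ldots,|b|-1\}$ is valid for infinitely many $c$. Later work includes \cite{W2}, on products of number systems, and \cite{Nei}, on the associated directed graphs. To our knowledge, both questions have remained open.

Section 2 recalls the dynamical criterion for validity. In Section 3 we write digit sets as $d+g\cC$, and we determine which ones are valid when $g$ is large in terms of $b$ and $\cC$ (Theorem \ref{ThmDilate}). The number of valid translates of $g\cC$ is then exactly $|b-1|\varphi(g)$ or $0$, according to an explicit condition on $g$. For arithmetic progressions the result holds for all $g\ge2$ (Theorem \ref{ThmAP}), and it generalises the characterisation for $b=-2$. As a consequence, for every base $b\ne2,3$ there are
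\[
 \gg_b H(\log H)^{(|b|-2)/2}
\]
valid digit sets without $0$ in $[-H,H]$ (Corollary \ref{CorCount}). This includes $b=-3$.

Dilation cannot work for $b=3$. In Section 4 we show instead that $\{-1,3,4-3^k\}$ is valid for all odd $k$. This completes the answer to the first question: \emph{every base other than $2$ has infinitely many valid digit sets without $0$} (Corollary \ref{CorAll}).

In Section 5 we answer the second question affirmatively for $|b|\ge10^{23}$, for bases of either sign and for every valid set of consecutive digits containing $0$ (Theorem \ref{ThmZero}). We have not settled this question for $3\le|b|<10^{23}$.

\section{Cycles and carries}

\subsection{Notations}

We write $B=|b|$ throughout. The \emph{dynamic mapping} $T$ of a digit set $\cD$ sends $a$ to $(a-d)/b$, where $d$ is the digit congruent to $a$. Every orbit of $T$ ends in a cycle. The union of the cycles is a finite nonempty set $\cA$, the \emph{attractor}, which is permuted by $T$.

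\begin{thm}[{\cite[Theorems 2.3 and 2.9]{W}}]\label{ThmBasic}
Let $\cD$ be a digit set with smallest element $d$ and largest element $D$. Then $\cD$ is valid if and only if $\cA$ is a single cycle and contains $0$. In any case, $\cA$ lies in the interval
\[
 I=\left[\frac{-D}{b-1},\frac{-d}{b-1}\right]\ \text{ if } b>0,\qquad
 I=\left[\frac{-db-D}{b^2-1},\frac{-Db-d}{b^2-1}\right]\ \text{ if } b<0.
\]
\end{thm}

The length of $I$ is $(D-d)/(B-1)$, and $0\in I$ is equivalent to
\begin{equation}\label{EqZeroIn}
 d\le0\le D\ \text{ if } b>0,\qquad Bd\le D\text{ and }d\le BD\ \text{ if } b<0.
\end{equation}

\subsection{Changing one digit}

Each use of a large digit affects the expansion again after a delay. This idea underlies the constructions in \cite{Mat,KP,W}. We need it only for cycles, which we regard as periodic sequences $(a_t)_{t\in\Z}$ with $a_{t+1}=T(a_t)$.

\begin{lem}\label{LemCarry}
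Let $\cD$ be a digit set, and let $\tilde\cD$ arise by replacing one digit $d_*$ by $d_*-\sum_{j=1}^Kf_jb^j$, where $f_j\in\Z$. Let $(a_t)$ be a cycle for $\tilde\cD$, and let $d_t\in\cD$ be congruent to $a_t$. Put $\varepsilon_t=1$ if $d_t=d_*$ and $\varepsilon_t=0$ otherwise, and put $S_t=\sum_{j=1}^Kf_j\varepsilon_{t-j}$. Then there is a periodic sequence of integers $c_t$ with
\begin{equation}\label{EqCarry}
 c_t+S_t=d_t+bc_{t+1},
\end{equation}
such that $a_t=c_t$ whenever $\varepsilon_{t-1}=\cdots=\varepsilon_{t-K}=0$.
\end{lem}

\begin{proof}
Let $f=\sum_jf_jb^j$ and $Q_t=\sum_{j=1}^Kf_j\sum_{i=1}^jb^{j-i}\varepsilon_{t-i}$. We have
\[
 a_t=d_t-f\varepsilon_t+ba_{t+1},\qquad Q_t=S_t-f\varepsilon_t+bQ_{t+1}.
\]
Take $c_t=a_t-Q_t$.
\end{proof}

\section{Dilation of digit sets}

For $b=-2$, the two digits of a valid set differ by a power of $3=|b-1|$. We now show that this is an instance of a general rule.

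\begin{defn}
A \emph{shape} for $b$ is a digit set $\cC$ with $\min\cC=0$ and $\gcd\cC=1$. Its \emph{width} is $\lambda=\lceil(\max\cC)/(B-1)\rceil$. A positive integer $g$ is \emph{admissible} if every prime factor of $g$ divides $b-1$, and if $4\mid g$ implies $4\mid b-1$.
\end{defn}

Every digit set is uniquely of the form $d+g\cC$, where $\cC$ is a shape and $g\ge1$ is coprime to $b$. Conversely, all such sets are digit sets.

\begin{thm}\label{ThmDilate}
Let $\cC$ be a shape of width $\lambda$, and let $g\ge B^{\lambda^2}$ be coprime to $b$. Then $d+g\cC$ is valid if and only if
\begin{enumerate}
\item $g$ is admissible;
\item $\gcd(d,g)=1$;
\item the integer $0$ has an expansion \eqref{EqExp}.
\end{enumerate}
If $g$ is admissible, then $d+g\cC$ is valid for exactly $|b-1|\varphi(g)$ integers $d$, and none of these digit sets contains $0$.
\end{thm}

We need two lemmas. The first rests on the theorem of Hull and Dobell \cite{HD}: the map $a\mapsto ba+d$ is a cyclic permutation of all of $\Z/g\Z$ if and only if (i) and (ii) hold. That theorem was used to obtain necessary conditions on number systems in \cite[Theorem 3.11]{W2}; the point here is sufficiency.

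\begin{lem}\label{LemHD}
Let $d+g\cC$ be any digit set. If it is valid, then \textup{(i)} and \textup{(ii)} hold. If \textup{(i)} and \textup{(ii)} hold and some class modulo $g$ contains at most one element of $\cA$, then $\cA$ is a single cycle, with exactly one element in each class.
\end{lem}

\begin{proof}
We have $a\equiv bT(a)+d\pmod g$, so $T$ acts on $\Z/g\Z$ as the inverse of the permutation $a\mapsto ba+d$. If all orbits reach $0$, this permutation has only one cycle. Conversely, if it has only one cycle, then all classes contain equally many elements of $\cA$, because $T$ permutes $\cA$. As $\cA$ is nonempty, the last claim follows.
\end{proof}

The second lemma uses a theorem of Michalek \cite{Mic}; see also \cite[Theorem 2.3]{GH}. It says that if $N\ge3$ and $\mathcal E$ is a complete residue system modulo $N$ with $0\in\mathcal E$ and $\gcd\mathcal E=1$, then every integer has a finite expansion on the base $N$ with digits in $\mathcal E-\mathcal E$. Taking $N=b^2$ and $\mathcal E=\cC+b\cC$, we see that every integer has an expansion on the base $b$ with digits in $\cC-\cC$. We combine this with the usual way of synchronising an automaton, which merges two states at a time.

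\begin{lem}\label{LemSync}
Let $\cC$ be a shape of width $\lambda$, with dynamic mapping $T_\cC$. There is an integer $y$ such that $T_\cC^{\lambda^2}$ is constant on $\{y,y+1,\ldots,y+\lambda\}$.
\end{lem}

\begin{proof}
Note first that
\begin{equation}\label{EqWidth}
 |\delta|\le\lambda\ \text{ and }\ \gamma\in\cC-\cC\quad\Longrightarrow\quad|\delta-\gamma|/B\le\lambda.
\end{equation}
Let $0<\delta\le\lambda$, and let $\delta=\sum_{i<\ell}(c_i'-c_i)b^i$ be a shortest expansion with $c_i,c_i'\in\cC$. By \eqref{EqWidth}, the $\ell$ tails $\sum_{k\le i<\ell}(c_i'-c_i)b^{i-k}$ have absolute value at most $\lambda$. These absolute values are nonzero and distinct, by minimality and the symmetry of $\cC-\cC$. Hence $\ell\le\lambda$. With $u_\delta=\sum_{i<\ell}c_ib^i$, both $u_\delta$ and $u_\delta+\delta$ are sent to $0$ by $T_\cC^\lambda$.

Now let $X(h,y)=T_\cC^h(\{y,\ldots,y+\lambda\})$. This set has diameter at most $\lambda$ by \eqref{EqWidth}, and $X(h,y+b^hm)=X(h,y)+m$ for all $m\in\Z$. If it has two elements at distance $\delta>0$, choose $m$ to move them to $u_\delta$ and $u_\delta+\delta$. Then $X(h+\lambda,y+b^hm)$ has fewer elements than $X(h,y)$. Starting from $h=0$, we reach a single element in at most $\lambda$ steps.
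\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDilate}]
The conditions are necessary by Lemma \ref{LemHD}. Assume (i) and (ii), put $h=\lambda^2$, and take $y$ from Lemma \ref{LemSync}. Multiplying the first $h$ digits of an integer $z$ by $g$ and adding $d$ to each shows that
\[
 T^h\left(gz+d\,\frac{b^h-1}{b-1}+b^hm\right)=gT_\cC^h(z)+m\qquad(z,m\in\Z).
\]
Therefore $T^h$ is constant on $\{a,a+g,\ldots,a+\lambda g\}$ for all $a$ in a certain class modulo $b^h$. Choose such an $a$ with $\min I-B^h<a\le\min I$. As $B^h\le g$ and $I$ has length at most $\lambda g$, this progression contains all integers of $I$ that are congruent to $a$ modulo $g$. But $T^h$ is injective on $\cA$, so at most one of them lies in $\cA$. By Lemma \ref{LemHD}, $\cA$ is a single cycle of length $g$. Condition (iii) says that $0\in\cA$, so it implies validity.

It remains to count. Adding $1-b$ to all digits translates $\cA$ by $1$. For admissible $g$, condition (ii) depends only on $d$ modulo $b-1$, and it holds for $|b-1|\varphi(g)/g$ classes. In each of these classes, exactly $g$ values of $d$ give $0\in\cA$. Finally, all digits are coprime to $g>1$, and hence nonzero.
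\end{proof}

For the simplest shape, the bound on $g$ can be dropped and (iii) becomes explicit. For $b=-2$ the next result is \cite[Theorem 4.1]{W}, apart from the case of consecutive digits.

\begin{thm}\label{ThmAP}
Let $g\ge2$ be coprime to $b$, and let $D=d+(B-1)g$. The digit set $\{d,d+g,\ldots,D\}$ is valid if and only if $g$ is admissible, $\gcd(d,g)=1$, and \eqref{EqZeroIn} holds.
\end{thm}

\begin{proof}
By Lemma \ref{LemHD} we may assume the first two conditions. The interval $I$ has length $g$, so it contains at most $g+1<2g$ integers. By the same lemma, $\cA$ is a single cycle with one element in each class modulo $g$. If $I$ contained $g+1$ integers, its end points would be congruent integers. They would both lie in $\cA$, being fixed by $T$ if $b>0$ and interchanged if $b<0$. This is impossible, so $\cA=I\cap\Z$, and Theorem \ref{ThmBasic} applies.
\end{proof}

\paragraph*{Example.}
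For $b=-3$ all powers of $2$ are admissible. Thus $\{1,1+2^k,1+2^{k+1}\}$ is valid for every $k\ge1$. For $\{1,5,9\}$ the cycle is $0\to3\to2\to1\to0$.

\begin{cor}\label{CorCount}
Let $b\ne2,3$ be a base. Then every shape belongs to infinitely many valid digit sets without $0$. For large $H$, the number of valid digit sets without $0$ in $[-H,H]$ is $\gg_bH(\log H)^{(B-2)/2}$.
\end{cor}

\begin{proof}
As $|b-1|\ge3$, either $4$ or an odd prime divides $b-1$. So there is a prime $q$ all of whose powers are admissible, and Theorem \ref{ThmDilate} gives the first claim.

Put $\Delta=1$ if $B=2$, and $\Delta=\lfloor(\log H/(2\log B))^{1/2}\rfloor$ otherwise. There are $\gg_b\Delta^{B-1}$ shapes in $[0,\Delta]$. Indeed, for $B\ge3$ it suffices to choose coprime representatives of the classes $1$ and $2$, and the proportion of pairs that fail is at most $\sum_{p\text{ prime}}p^{-2}+o(1)<1$. For large $H$, all these shapes have $B^{\lambda^2}\le\sqrt H$.

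Let $g$ be the largest power of $q$ not exceeding $H/(2\Delta)$. By Theorem \ref{ThmDilate}, each shape gives at least $g/2$ valid digit sets without $0$. By \eqref{EqZeroIn}, their digits are at most $2g\Delta\le H$ in absolute value. The total is $\gg_bH\Delta^{B-2}$.
\end{proof}

\section{Base $3$}

For $b=3$ only $g=1$ and $g=2$ are admissible. By Lemma \ref{LemHD} and \eqref{EqZeroIn}, each shape therefore belongs to only finitely many valid digit sets, and an infinite family must change its shape.

\begin{thm}\label{ThmThree}
For every odd $k\ge1$, the digit set $\{-1,3,4-3^k\}$ is valid for the base $3$.
\end{thm}

\begin{proof}
Take any cycle, and apply Lemma \ref{LemCarry} with $\cD=\{-1,3,4\}$ and $d_*=4$, so that $S_t=\varepsilon_{t-k}$. We have $-4\le S_t-d_t\le2$. Applying \eqref{EqCarry} where $c_{t+1}$ is smallest or largest gives $-2\le c_t\le1$ for all $t$. The possible steps are these:
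\[
\begin{array}{c|rrrrr}
c_t+S_t&-2&-1&0&1&2\\\hline
d_t&4&-1&3&4&-1\\
c_{t+1}&-2&0&-1&-1&1
\end{array}
\]
If $c_{t+1}=-2$, then $c_t=-2$, $S_t=0$ and $\varepsilon_t=1$. Going backwards and using periodicity, this would hold for all $t$, contradicting $S_t=\varepsilon_{t-k}$. Likewise, $c_{t+1}=1$ would force $c_t=1$, $S_t=1$ and $\varepsilon_t=0$ for all $t$. Hence $c_t\in\{-1,0\}$ throughout.

The table now shows that $\varepsilon_t=1$ if and only if $c_t=0$ and $\varepsilon_{t-k}=1$. Thus $\varepsilon_t\le\varepsilon_{t-k}$, and by periodicity equality holds. In particular, $S_t=0$ whenever $c_t=-1$, so $c_t$ alternates between $0$ and $-1$. All $t$ with $\varepsilon_t=1$ therefore have the same parity. Since $\varepsilon_t=\varepsilon_{t-k}$ and $k$ is odd, there are none. So $a_t=c_t$, and the cycle is $0\to-1\to0$.
\end{proof}

Base $2$ has no valid digit set \cite[Corollary 2.5]{W}. Together with Corollary \ref{CorCount}, we obtain the following.

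\begin{cor}\label{CorAll}
A base $b$ has infinitely many valid digit sets without $0$ if and only if $b\ne2$.
\end{cor}

\section{Infinitely many zero digits}

We now keep all digits fixed except the zero digit.

\begin{thm}\label{ThmZero}
Let $|b|\ge10^{23}$. Let $\cD$ be a set of $|b|$ consecutive integers that contains $0$, and that also contains $1$ and $-1$ if $b>0$. Then $(\cD\setminus\{0\})\cup\{cb\}$ is valid for infinitely many integers $c$. In particular, if $b\le-10^{23}$, then $\{cb,1,2,\ldots,|b|-1\}$ is valid for infinitely many $c$.
\end{thm}

In Section 4, as in \cite[Section 3]{W}, validity came from the fact that no cycle uses the large digit. That is impossible here: the cycle through $0$ uses it, and the length of this cycle tends to infinity with $|c|$ \cite[Theorem 2.12]{W}. We will choose the $f_j$ in Lemma \ref{LemCarry} so that $(\varepsilon_t)$ imitates a simple recursion with a long delay $n$, whose periodic solutions we can determine. Solutions of short period are excluded by taking $n$ prime, a device familiar from self-stabilising rings of processors \cite{BP}.

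For the rest of the paper, $n\ge7$ is a prime with $n\equiv3\pmod4$.

\subsection{A recursion on cells}

A \emph{symbol} is a pair $z=(x,y)\in\{0,1\}^2$, also written $xy$. We call $x$ its \emph{colour}, and we say that $z$ is \emph{marked} if $y=1$. For symbols $z'=(x',y')$ and $z=(x,y)$, put
\[
 F(z',z)=\begin{cases}(1-x,\,y')&\text{if }x=x',\\(1-x,\,1)&\text{if }x\ne x'.\end{cases}
\]
The pair $(z',z)$ is \emph{fatal} if $\{z',z\}=\{01,11\}$. We consider sequences $(z_j)_{j\in\Z}$ of symbols, and call the indices \emph{cells}.

\begin{lem}\label{LemInfinite}
If $z_j=F(z_{j-n-1},z_{j-n})$ for all $j$, then some pair $(z_{j-1},z_j)$ is fatal.
\end{lem}

\begin{proof}
Cells at distance $n$ have opposite colours. So there is a $j$ such that the colours of $j-1$ and $j$ differ. The same then holds at every cell of $j+n\Z$, and all these cells are marked. A mark in any cell $i$ causes a mark in $i+n+1$, so $j+n^2-1$ is marked as well. Thus $(z_{j+n^2-1},z_{j+n^2})$ is fatal.
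\end{proof}

Next, we let the recursion stop at a fatal pair and start again later.

\begin{defn}\label{DefPattern}
A \emph{pattern} consists of a sequence $(z_j)$ and integers $\cdots<s_i<e_i<s_{i+1}<\cdots$, indexed by $i\in\Z$, the whole being periodic under a translation of the cells. The cells in the \emph{runs} $[s_i,e_i)$ are called \emph{active}. We require that $z_j=00$ for inactive $j$, and that for all $i$:
\begin{enumerate}
\item the cell $s_i-n$ is inactive, and $z_{s_i}=11$;
\item $z_j=F(z_{j-n-1},z_{j-n})$ for $s_i<j<e_i$, and $e_i$ is the least $j>s_i$ for which $(z_{j-n-1},z_{j-n})$ is fatal;
\item if $e_i-n\in[s_k,e_k)$, then $s_{i+1}=\max(e_k+n,\,e_i+2)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{LemPattern}
In every pattern, $s_{i+1}=e_i+n$ for all $i$.
\end{lem}

\begin{proof}
Define $k(i)$ by $s_i-n\in[e_{k(i)-1},s_{k(i)})$. Since $e_i-n$ is active, $k(i)$ is strictly increasing. By periodicity, $k(i+r)=k(i)+r$ for some $r\ge1$ and all $i$. Hence $k(i)=i-m$ for a fixed integer $m$, and $e_{i+m}-n$ lies in run $i$. Call run $i+m$ the \emph{child} of run $i$, and call the runs with index in $i+m\Z$ a \emph{family}. We allow $m=0$.

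Divide each run into \emph{segments}, the maximal intervals of constant colour, numbered from $1$. The child of run $i$ begins with a segment of length
\[
 \ell_i=s_i+n-s_{i+m}\ge1,
\]
in which only the first cell is marked. Next come copies of the segments of run $i$, in order and with opposite colours. The first cell of each copy is marked, and the marks of the original move one cell to the right within the copy. By induction on $r$, the marked cells of any segment with number $r$ and length $\ell$ are therefore its first $\min(r,\ell)$ cells. So the border between segments $r$ and $r+1$ is fatal exactly when segment $r$ has length at most $r$.

The child stops at the first fatal border of its parent. Thus it copies only whole segments, and not the last one, so it has at most as many segments as its parent. By periodicity, all runs of a family have the same number $h\ge2$ of segments, and their first fatal border follows segment $h-1$.

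Consequently, segment $h-1$ has length at most $h-1$. If $h\ge3$, it is a copy of a segment with number $h-2$, whose length exceeds $h-2$. In all cases its length is exactly $h-1$. Segment $h$ is a copy of such a segment, and every earlier segment gets the number $h-1$ in some descendant. So all segments of the family have length $h-1$. This gives
\[
 \ell_{i+m}=\ell_i,\qquad e_i-s_i=\ell_i(\ell_i+1),\qquad e_{i+m}=e_i+n-\ell_i.
\]
Applying (iii) to run $i+m$, and using $\ell_{i+m}=\ell_i$, we get $s_{i+1}-e_i=\max(\ell_i,2)$ for all $i$.

It follows that $s_{i+1}-s_i$ is unchanged under $i\mapsto i+m$. Hence $s_{i+m}-s_i=n-\ell_i$ is independent of $i$. Writing $\ell$ for the common value of the $\ell_i$, we have
\[
 n-\ell=m\bigl(\ell(\ell+1)+\max(\ell,2)\bigr).
\]
If $\ell=1$, then $n\equiv1\pmod4$, which was excluded. Otherwise $\ell$ divides $n$, so $\ell=n$.
\end{proof}

\subsection{A recursion on bits}

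We now encode patterns in the solutions of a single recursion
\begin{equation}\label{EqGate}
 \varepsilon_t=1\iff W_t=0,\qquad W_t=\sum_{j=1}^Kw_j\varepsilon_{t-j},\qquad\varepsilon_t\in\{0,1\}.
\end{equation}

\begin{prop}\label{PropGate}
There are integers $K>n$ and $w_1,\ldots,w_K$, with $w_K\ne0$ and $\sum_j|w_j|<10^{22}$, such that:
\begin{enumerate}
\item for every sequence of bits $(\varepsilon_t)$, if $W_t=0$ then $W_{t-1}\ge0$;
\item every periodic solution of \eqref{EqGate} has some $t$ with $\varepsilon_{t-1}=\cdots=\varepsilon_{t-K}=0$.
\end{enumerate}
\end{prop}

A cell will be a stretch of $R$ bits containing at most one $1$. The position of this $1$ records a label, which tells what symbol the cell has read and what symbol it holds.

\paragraph*{Labels.}
Let $\mathcal K$ be the disjoint union of the three symbols $01,10,11$ and the indices $1,\ldots,15$. For $\kappa\in\mathcal K$, put $z(\kappa)=\kappa$ if $\kappa$ is a symbol, and $z(\kappa)=00$ if it is an index. There are $108$ ordinary labels
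\[
 \sigma=(\kappa,y,i)\in\mathcal K\times\{0,1\}\times\Z/3\Z.
\]
We put $\inp\sigma=z(\kappa)$ and $\out\sigma=(1-x,y)$, where $x$ is the colour of $\inp\sigma$, and we call $i$ the counter. There is also a start label $\alpha$, with $\inp\alpha=00$, $\out\alpha=11$ and counter $0$, and a stop label $\omega$. The ordinary labels in which $\kappa$ is an index are \emph{default labels}. The other $18$ ordinary labels and $\omega$ are \emph{reading labels}.

From each $\sigma\ne\omega$, with counter $i$, we draw one \emph{arrow} for each $\kappa\in\mathcal K$, and we say that it \emph{reads} $z(\kappa)$. If $(\inp\sigma,z(\kappa))$ is fatal, the arrow leads to $\omega$. Otherwise it leads to the label $\sigma'=(\kappa,y,i+1)$ with $\out\sigma'=F(\inp\sigma,z(\kappa))$. The $18$ arrows from $\sigma$ have distinct heads, and none leads to $\alpha$. Because of the counter, there are no closed paths of length $1$ or $2$.

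Number the pairs of a reading label $\sigma$ and a symbol $z$ by distinct integers $\nu(\sigma,z)\in\{3,6,\ldots,228\}$. The \emph{value} of an arrow that reads $z\ne00$ and leads to $\sigma'$ is $\nu(\sigma',z)$. The value of an arrow leading to a default label with index $\kappa$ is the remainder of $\kappa$ in $\{0,1,2\}$ modulo $3$.

\paragraph*{Positions.}
By the theorem of Bose and Chowla \cite{BC} for the prime $109$, there are $109$ positive integers below $109^3$ whose sums of three terms, repetitions allowed, are all distinct. Multiply them by $4$, so that they are less than $P=6\cdot10^6$. Assign them, in increasing order, as positions $p_\sigma$ to $\omega$, then to the other reading labels, and then to the default labels by increasing index. Put $p_\alpha=16P$. Then
\begin{equation}\label{EqSidon}
 \text{a sum of three positions determines its three labels up to order.}
\end{equation}
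In particular, a nonzero difference $p_{\sigma'}-p_\sigma$ determines $\sigma$ and $\sigma'$.

\paragraph*{Weights.}
Put $R=100P$ and
\[
 L=2R+p_\alpha-p_\omega-1,\qquad K_0=(n-1)R+2P,\qquad K=nR+p_\alpha-p_\omega-1.
\]
We single out three kinds of index $j$.
\begin{itemize}
\item For an arrow $\sigma\to\sigma'$ of value $v$, the \emph{first distance} $j=R+p_{\sigma'}-p_\sigma$ has weight $w_j=-v$ if $\sigma=\alpha$, and $w_j=-v-100p_{\sigma'}$ otherwise.
\item For labels $\sigma\ne\sigma'$ with $\sigma'\ne\alpha$, the \emph{second distance} $j=2R+p_{\sigma'}-p_\sigma$ has weight $w_j=100p_{\sigma'}$.
\item For a reading label $\sigma$ and a label $\tau\notin\{\sigma,\omega\}$, the \emph{reading distance} $j=nR+p_\sigma-p_\tau$ has weight $w_j=\nu(\sigma,\out\tau)$.
\end{itemize}
All other $j\in[1,L]$ have weight $M=10^6P$, and all other $j\in[K_0,K]$ have weight $1$. The weights for $L<j<K_0$ are $0$. By \eqref{EqSidon}, no weight is defined twice.

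The three kinds of distance lie in $(84P,101P)$, in $(184P,201P)$ and in $(nR-16P,nR+P)\subset[K_0,K]$, respectively. Furthermore,
\[
 214P<L<216P,\qquad112P<K-K_0<114P.
\]
Therefore $\sum_j|w_j|\le216P\cdot M+114P\cdot228<10^{22}$.

There are fewer than $2000$ negative weights, each at least $-101P$, so together they cannot cancel $M$. Hence, if $W_t=0$, every $j\in[1,L]$ with $\varepsilon_{t-j}=1$ is a first or second distance, and so is divisible by $4$. If also $W_{t-1}<0$, then $\varepsilon_{t-1-j}=1$ for some first distance $j$, although $j+1\le L$ is odd. This proves part (i) of the Proposition.

\paragraph*{Periodic solutions.}
Fix a periodic solution of \eqref{EqGate}, and call $t$ a \emph{pulse} if $\varepsilon_t=1$. Pulses exist, since the zero sequence is not a solution. By what we have just seen, they are more than $84P$ apart.

Call $[t-K,t-K_0]$ the \emph{window} of $t$, and put $E_t=\sum_{j=K_0}^Kw_j\varepsilon_{t-j}$. The window contains at most two pulses, and at most one of them is at a reading distance from $t$. If one is, then $E_t$ is its weight or its weight plus $1$. If none is, then $E_t$ is the number of pulses in the window. In particular, $0\le E_t<400$.

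\begin{lem}\label{LemLabels}
The pulses can be labelled periodically so that the following holds.
\begin{enumerate}
\item A pulse $t$ has label $\alpha$ exactly when $[t-L,t-1]$ contains no pulse, and then $E_t=0$. The pulse after a pulse labelled $\omega$ has label $\alpha$.
\item Let $t'$ be a pulse with label $\sigma\ne\omega$. Say that an arrow $\sigma\to\sigma'$ \emph{succeeds} if its value equals $E_t$ at the time $t=t'+R+p_{\sigma'}-p_\sigma$. Then some arrow succeeds. The earliest one that does gives the time $t$ and the label $\sigma'$ of the next pulse.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t$ be a pulse. At most one pulse lies at a first distance before it, and at most one at a second distance. The terms $100p_{\sigma'}$ in $W_t$ are positive multiples of $400$, whereas $E_t$ and all values lie in $[0,400)$. So $W_t=0$ leaves three cases.
\begin{itemize}
\item[(a)] There is no pulse in $[t-L,t-1]$, and $E_t=0$.
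\item[(b)] There is just one, at the first distance of an arrow $\sigma\to\sigma'$ with $\sigma=\alpha$ and value $E_t$.
\item[(c)] There are just two. One is at the first distance of an arrow $\sigma\to\sigma'$ with $\sigma\ne\alpha$ and value $E_t$. The other is at a distance $2R+p_{\sigma'}-p_\rho$, for some label $\rho$.
\end{itemize}
Give $t$ the label $\alpha$ in case (a), and $\sigma'$ otherwise.

We claim that in cases (b) and (c) the preceding pulse $t'$ has label $\sigma$. In case (b), $t'$ is of type (a), since otherwise a second pulse would lie within $202P<L$ of $t$. In case (c), the gap before $t'$ is $R+p_\sigma-p_\rho\le L$. So $t'$ is not of type (a), and this gap is the first distance of an arrow into the label of $t'$. By \eqref{EqSidon}, that label is $\sigma$. As no arrow leaves $\omega$, we have (i).

Conversely, let $t'$ have label $\sigma$, and let $t$ be the time of an arrow $\sigma\to\sigma'$ of value $v$. Suppose that no pulse lies strictly between $t'$ and $t$. If $\sigma=\alpha$, then $t'$ is the only pulse in $[t-L,t-1]$. Otherwise there is exactly one more, with some label $\rho$, at the distance $2R+p_{\sigma'}-p_\rho$. This is a second distance, because $\rho\to\sigma\to\sigma'$ implies $\rho\ne\sigma'$. In both cases $W_t=E_t-v$. Thus (ii) follows once we know that some arrow succeeds.

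The times of the $15$ arrows from $\sigma$ to default labels lie in an interval of length less than $P$. At most one pulse is at a reading distance from any of them. Suppose that this happens for two default labels $\delta_1\ne\delta_2$, with distances $nR+p_{\sigma_k}-p_{\tau_k}$ for $k=1,2$. Then
\[
 p_{\delta_1}+p_{\tau_1}+p_{\sigma_2}=p_{\delta_2}+p_{\tau_2}+p_{\sigma_1}.
\]
As $\sigma_2$ is a reading label, \eqref{EqSidon} gives $\delta_2=\tau_1$. So it happens for at most two of the $15$ times. Also, during this interval at most one pulse enters the window and at most one leaves it. Among the five triples of indices $\{1,2,3\},\ldots,\{13,14,15\}$, there is therefore one on which $E_t$ is constant and lies in $\{0,1,2\}$. One arrow of that triple succeeds.
\end{proof}

Join each pulse not labelled $\omega$ to the next pulse, and call the resulting sequences \emph{chains}. By periodicity, either all pulses form one two-sided infinite chain, or every chain is finite and leads from $\alpha$ to $\omega$. The \emph{origin} of a pulse $t$ with label $\sigma$ is $t-p_\sigma$. Along a chain, the origins increase in steps of $R$. The next lemma shows that different chains are aligned as well.

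\begin{lem}\label{LemAlign}
Suppose that a chain ends with origin $\beta$. Then there is a pulse with origin $\beta-nR$ and with label other than $\omega$. If the chain of that pulse ends with origin $\beta^*$, then the chain following the given one begins with origin
\[
 \beta^+=\max(\beta^*+nR,\ \beta+2R).
\]
In particular, all origins are congruent modulo $R$.
\end{lem}

\begin{proof}
The last two arrows of the given chain read $01$ and $11$, in some order. An equality $E_t=\nu(\sigma,z)$ requires a pulse at a distance $nR+p_\sigma-p_\tau$ from $t$, with $\out\tau=z$. Hence there are pulses
\[
 u_1=\beta-(n+1)R+p_{\tau_1},\qquad u_2=\beta-nR+p_{\tau_2},
\]
where $\tau_1$ and $\tau_2$ are distinct and different from $\omega$. As $84P<u_2-u_1<116P$, these are consecutive pulses of one chain. By \eqref{EqSidon}, their labels are $\tau_1$ and $\tau_2$. This proves the first claim, and shows that $\beta^*\equiv\beta\pmod R$ and $\beta^*\ge\beta-(n-1)R$.

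Let $t=\beta+p_\omega$ and $t^*=\beta^*+p_\omega$ be the ends of the two chains, and put
\[
 t^+=\beta^++p_\alpha=\max(t^*+K,\ t+L)+1.
\]
A window is longer than any gap in a chain, and $u_2$ is in the window of $t$. Thus $E_u>0$ for $t\le u\le t^*+K$. By Lemma \ref{LemLabels}(i), no pulse lies strictly between $t$ and $t^+$.

On the other hand, $\beta^+\le\beta^*+(n+1)R$ gives $t^+-K_0\le t^*+L$. So the window of $t^+$ lies in $(t^*,t^*+L]$, which contains no pulse. Hence $W_{t^+}=0$, and $t^+$ is the next pulse. It has label $\alpha$ and origin $\beta^+\equiv\beta\pmod R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropGate}]
Only (ii) remains. Shift time so that all origins are multiples of $R$, and assign a pulse with origin $jR$ to cell $j$. It lies in $(jR,jR+16P]$, so each cell has at most one pulse. Call $j$ active if it has a pulse with a label $\sigma\ne\omega$, and then put $z_j=\out\sigma$. For all other cells put $z_j=00$.

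For $\sigma'\ne\alpha$, the window of $jR+p_{\sigma'}$ contains the pulse of cell $j-n$, if there is one, and no other pulse. Consider an arrow into cell $j$ that reads $z\ne00$ and leads to $\sigma'$. It succeeds if and only if $z_{j-n}=z$. Here we use that a label $\tau\ne\omega$ with $\out\tau=z$ differs from $\sigma'$, because the input and output of an ordinary label have opposite colours. Since reading labels come before default labels, the arrow actually taken into cell $j$ always reads $z_{j-n}$.

The window of $jR+p_\alpha$ begins at $(j-n)R+p_\omega+1$. As $p_\omega$ is the smallest position, this window contains the pulse of cell $j-n$ if that cell is active. So if cell $j$ has label $\alpha$, then $j-n$ is inactive. It follows that $\inp\sigma=z_{j-n}$ for the label $\sigma$ of every active cell $j$.

By the definition of the arrows, an infinite chain would now contradict Lemma \ref{LemInfinite}. So the chains are finite. Let $s_i$ and $e_i$ be the cells of their first and last pulses. We have just verified (i) and (ii) of Definition \ref{DefPattern}, and Lemma \ref{LemAlign} gives (iii). By Lemma \ref{LemPattern}, the gap between consecutive chains is $nR+p_\alpha-p_\omega=K+1$. This gives $K$ consecutive zeros.
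\end{proof}

\subsection{Return to digit sets}

\begin{proof}[Proof of Theorem \ref{ThmZero}]
Negating all digits preserves validity, so we may assume that $\max\cD\ge(B-1)/2$. Take the weights from Proposition \ref{PropGate}, and replace the digit $0$ by
\[
 cb=-\sum_{j=1}^K2w_jb^j.
\]
Take any cycle of the new digit set, and apply Lemma \ref{LemCarry} with $d_*=0$ and $f_j=2w_j$. Then $S_t=2W_t$, so $|S_t|<2\cdot10^{22}\le B/5$. Since $|d_t|\le B-1$, equation \eqref{EqCarry} at a largest $|c_{t+1}|$ gives $|c_t|\le1$ for all $t$. Thus $u_t=c_t+S_t$ satisfies $|u_t|<(B-1)/2$.

If $u_t\in\cD$, then $c_{t+1}=0$. Otherwise $u_t<0$ and $d_t=u_t+B$, so that $c_{t+1}=-\sgn b$. Hence $c_t\in\{0,-\sgn b\}$ for all $t$. Furthermore, $\varepsilon_t=1$ if and only if $u_t=0$. As $S_t$ is even, this means that $W_t=0$ and $c_t=0$.

We claim that $W_t=0$ already implies $c_t=0$. Indeed, it implies $S_{t-1}\ge0$, by Proposition \ref{PropGate}(i). So $u_{t-1}\ge0$ if $b<0$, and $u_{t-1}\ge-1$ if $b>0$. In both cases $u_{t-1}\in\cD$, which proves the claim.

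Therefore $(\varepsilon_t)$ is a periodic solution of \eqref{EqGate}. By Proposition \ref{PropGate}(ii), some $t$ has $\varepsilon_{t-1}=\cdots=\varepsilon_{t-K}=0$. For this $t$ we have $W_t=0$, and so $a_t=c_t=0$. Every cycle thus contains $0$, and the digit set is valid by Theorem \ref{ThmBasic}.

Finally, $w_K\ne0$ and $\sum_j|2w_j|<B$ give $|cb|>B^K>B^n$. As there are infinitely many primes $n\equiv3\pmod4$, we obtain infinitely many values of $c$.
\end{proof}

\paragraph*{Remark.}
The size of $b$ enters only in the last proof, where it keeps $c_t+S_t$ small compared with $b$. We have not optimised the constant $10^{23}$. For $b=-2$ the conclusion holds by \cite[Theorem 4.1]{W}.

\end{document}
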